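\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\dn}{\mathsf d}
\newcommand{\up}{\mathsf u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Order Statistics and the Cross-Product Conjecture]{Order Statistics
and the Cross-Product Conjecture: Beyond the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cross-product conjecture of Brightwell, Felsner and Trotter asserts that
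\[
F(k,\ell)F(k+1,\ell+1)\le F(k+1,\ell)F(k,\ell+1),
\]
where $F(k,\ell)$ counts the linear extensions of a finite poset in which
three given elements $x,y,z$ appear at successive distances $k$ and $\ell$.
Mixed volumes give this inequality with a factor $2$ on the right, and the
known improvement of that factor vanishes as the poset grows. We show that an
absolute improvement is possible: the inequality holds for every poset with
the factor $15/8$.

We also prove the conjectured inequality itself when $x$ or $z$ is comparable
to every element, and when the elements incomparable to $y$ form a chain. The
last case contains all posets of width two. Our proofs condition on the labels,
or on the ranks, of the three elements. Labels lead to a binomially averaged
form of the conjecture, valid for all posets, and ranks lead to transfer
matrices that are totally nonnegative of order two.

The conjecture in full generality is not proved here.
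\end{abstract}
\maketitle

\section{Introduction}

A linear extension of a finite poset is a listing of its elements in which
smaller elements come first. The position of a given element in a random linear
extension is easy to define and hard to compute, yet its distribution is
remarkably regular. Stanley~\cite{Stanley} proved that it is log-concave, and
Kahn and Saks~\cite{KS} proved the same for the distance between two
comparable elements. The latter inequality gave the first constant bound in the
$1/3$--$2/3$ conjecture, a problem on which progress continues~\cite{ACPP}.
The survey~\cite{CPsurvey} describes the many inequalities that have followed.

For three elements, the basic question is open. Let $P$ be a poset with $n$
elements, and regard its linear extensions as order-preserving bijections
$f:P\to[n]$. Given distinct $x,y,z\in P$ and $k,\ell\ge1$, let $F(k,\ell)$ be
the number of linear extensions with
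\[
f(y)-f(x)=k,\qquad f(z)-f(y)=\ell .
\]
In 1995, Brightwell, Felsner and Trotter~\cite{BFT} conjectured that
\begin{equation}\label{eq:cpc}
F(k,\ell)\,F(k+1,\ell+1)\le C\,F(k+1,\ell)\,F(k,\ell+1)
\end{equation}
always holds with $C=1$. This is the \emph{cross-product conjecture}. It says
that lengthening one gap makes the other shorter, in the likelihood ratio
order. It contains the Kahn--Saks inequality, which is the case in which $y$ is
subject only to $x<y<z$.

The conjecture was proved for $k=\ell=1$ in~\cite{BFT}, and for posets of width
two by Chan, Pak and Panova~\cite{CPP22}. For general posets, an inequality for
mixed volumes gives~\eqref{eq:cpc} with $C=2$. Chan, Pak and
Panova~\cite{CPP25} lowered this factor by an amount that depends on the poset
and tends to zero with $1/n$. To our knowledge, it has remained open whether
any absolute constant $C<2$ is admissible. More recently,
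Virtanen~\cite{Virtanen} proved a consequence of the conjecture, the Chan--Pak
rank inequality, by means of an inclusion coupling for the set of elements
preceding one marked element.

Our approach is related to the work of Blitvi\'c, Kammoun and
Steingr\'imsson~\cite{BKS} on moment sequences of pattern packings. They count
linear extensions by conditioning on a distinguished chain, the \emph{trunk},
in two ways. Fixing continuous labels on the trunk, as in the density
method~\cite{BW}, turns the count into an integral whose factorial terms are
accounted for by gamma variables. Fixing ranks instead gives transfer matrices,
and their total nonnegativity yields determinantal inequalities through the
Cauchy--Binet formula. We apply the first form of conditioning to the trunk
$x<y<z$ of an arbitrary poset, and our use of transfer matrices resembles the
second.

In this paper, we prove~\eqref{eq:cpc} for all posets with $C=15/8$
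(Theorem~\ref{thm:constant}), which settles the question of an absolute
constant. The trunk integral shows that the conjectured inequality is true
after averaging over concentric rectangles
(Theorem~\ref{thm:average}). If the factor $2$ were nearly attained, mixed
volumes would force the average to concentrate on its innermost rectangle, and
this is a contradiction. The transfer matrices give $C=1$ in two families of
cases (Theorems~\ref{thm:chain} and~\ref{thm:cut}), the first of which extends
the width-two theorem. Table~\ref{tab:status} summarizes these results. We do
not obtain $C=1$ in general.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
recalls the required facts about Lorentzian polynomials.
Section~\ref{sec:labels} derives the trunk integral, illustrates it on a small
poset, and proves the averaged inequality. Section~\ref{sec:constant} deduces
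the constant $15/8$. Section~\ref{sec:transfer}, which is independent of the
two preceding sections, treats the transfer matrices and the exact cases.
Section~\ref{sec:scope} describes what remains open.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lcl@{}}
\toprule
Hypothesis & $C$ & Reference\\
\midrule
$k=\ell=1$ & $1$ & \cite{BFT}\\
$P$ has width two & $1$ & \cite{CPP22}\\
None & $2-\varepsilon$, with $\varepsilon$ depending on $P$ & \cite{CPP25}\\
\addlinespace[4pt]
None & $15/8$ & Thm.~\ref{thm:constant}\\
The elements incomparable to $y$ form a chain & $1$ & Thm.~\ref{thm:chain}\\
$x$ or $z$ is comparable to every element & $1$ & Thm.~\ref{thm:cut}\\
\bottomrule
\end{tabular}
\caption{Admissible factors in~\eqref{eq:cpc}.}\label{tab:status}
\end{table}

\section{Preliminaries: gaps in linear extensions}\label{sec:prelim}

Only linear extensions that list $x,y,z$ in this order contribute to $F$. If
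there are none, there is nothing to prove. Otherwise we may add the relations
$x<y<z$ to $P$. This changes neither $F$ nor the validity of any hypothesis in
Table~\ref{tab:status}, so we assume $x<y<z$ throughout.

\begin{definition}[Gap counts]
For $a,b\ge0$, let $G(a,b)=F(a+1,b+1)$ be the number of linear extensions with
exactly $a$ elements between $x$ and $y$ and exactly $b$ elements between $y$
and $z$. Set
\[
\Phi(s,t)=\sum_{a,b\ge0}G(a,b)\frac{s^at^b}{a!\,b!}.
\]
\end{definition}

Since $G(a,b)=0$ for $a+b>n-3$, the function $\Phi$ is a polynomial. We write
$e(T)$ for the number of linear extensions of a subposet $T$, with
$e(\varnothing)=1$. An \emph{ideal} is a downward closed subset. Adding or
deleting one element of a set is denoted by $T+v$ or $T-v$.

\subsection{Lorentzian arrays}

For a homogeneous polynomial $p=\sum c_\alpha w^\alpha$ of degree $d$, put
$N(p)=\sum c_\alpha w^\alpha/\alpha!$. We call the array $(c_\alpha)$
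\emph{Lorentzian} if $N(p)$ is a Lorentzian polynomial in the sense of
Br\"and\'en and Huh~\cite{BH}. The following facts from that paper are all that
we use.
\begin{itemize}
\item[(L1)] For convex bodies $K_1,\dots,K_m$ in $\R^d$, the polynomial
$\operatorname{vol}(w_1K_1+\dots+w_mK_m)$ is Lorentzian
\cite[Theorem~4.1]{BH}.
\item[(L2)] Every Lorentzian polynomial is a limit of Lorentzian polynomials
with all coefficients positive. The class is closed under partial derivatives,
positive scalar multiples and nonnegative linear changes of variables
\cite[Section~2]{BH}.
\item[(L3)] In a Lorentzian array, each matrix $(c_{\gamma+e_r+e_s})_{r,s}$
with $|\gamma|=d-2$ has at most one positive eigenvalue. Along every line in a
direction $e_r-e_s$, the entries are log-concave and have no internal zeros
\cite[Theorem~2.25 and Proposition~4.4]{BH}.
\item[(L4)] If $N(p)$ and $N(q)$ are Lorentzian, then so is $N(pq)$
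\cite[Corollary~3.8]{BH}.
\end{itemize}

Let $M$ be a $3\times3$ matrix as in (L3), with $M_{33}>0$. The Schur
complement of $M_{33}$ is negative semidefinite. Both factors on the right of
\begin{equation}\label{eq:schur}
(M_{33}M_{12}-M_{13}M_{23})^2
\le(M_{13}^2-M_{11}M_{33})(M_{23}^2-M_{22}M_{33})
\end{equation}
are therefore nonnegative, and the inequality holds. In particular,
\begin{equation}\label{eq:two}
M_{33}M_{12}\le2M_{13}M_{23}.
\end{equation}
The same is true after any permutation of the indices.

\section{Gap enumeration by order statistics}\label{sec:labels}

\subsection{The trunk integral}

Let $\widehat P$ be obtained from $P$ by adjoining a least element $\hat0$ and
a greatest element $\hat1$. For $s,t>0$, let $\Omega(s,t)$ be the set of
order-preserving labelings $p:\widehat P\to\R$ with
\[
p_x=-s,\qquad p_y=0,\qquad p_z=t.
\]
We call the other coordinates \emph{free}, and give $\Omega(s,t)$ the measure
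with density $\exp(p_{\hat0}-p_{\hat1})$ in those coordinates. Measuring all
labels from the middle element is the device behind Shepp's XYZ
inequality~\cite{Shepp}.

\begin{proposition}\label{prop:trunk}
The total mass of $\Omega(s,t)$ is $e^{-s-t}\Phi(s,t)$.
\end{proposition}

\begin{proof}
Split $\Omega(s,t)$ according to the relative order of the labels. Consider a
linear extension of $P$ with $j$ elements before $x$ and with gap counts $a,b$.
The labels inside the two gaps contribute $s^at^b/(a!\,b!)$. Writing
$p_{\hat0}=-s-r$, those below $x$ contribute the gamma integral
\[
\int_0^\infty e^{-s-r}\frac{r^j}{j!}\,dr=e^{-s},
\]
whatever the value of $j$. The labels above $z$ contribute $e^{-t}$ in the same
way. Summing over the linear extensions gives the result.
\end{proof}

\subsection{An example with five elements}

Let $P$ consist of the trunk and two further elements $u<y$ and $v>x$. Put
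$p_{\hat0}=-s-r$ and $p_{\hat1}=t+r'$. The labels of $u$ and $v$ range
independently over intervals of lengths $r+s$ and $s+t+r'$. Hence
\[
\Phi(s,t)=\int_0^\infty\!\!\int_0^\infty(r+s)(s+t+r')e^{-r-r'}\,dr\,dr'
=(1+s)(1+s+t),
\]
and
\[
\Phi_s\Phi_t-\Phi\,\Phi_{st}=(1+s)^2 .
\]
The constant term is $G(1,0)G(0,1)-G(0,0)G(1,1)=2-1$, the difference
in~\eqref{eq:cpc} for $k=\ell=1$. The other coefficients are also nonnegative.
We now show that this happens for every poset.

\subsection{The averaged inequality}

The proof exchanges two labelings on a connected set of elements. Exchanges of
this kind underlie the cell transfer of Lam and Pylyavskyy~\cite{LP}, and
coefficientwise forms of correlation inequalities appear in~\cite{Bjorner,CP23}.

\begin{theorem}\label{thm:average}
The polynomial $\Phi_s\Phi_t-\Phi\,\Phi_{st}$ has nonnegative coefficients.
Consequently, for all $a,b\ge0$,
\begin{equation}\label{eq:average}
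\sum_{i=0}^a\sum_{j=0}^b(2i+1)(2j+1)\binom{2a+1}{a-i}\binom{2b+1}{b-j}
\Delta_{ij}\ge0,
\end{equation}
where
\[
\Delta_{ij}=G(a+1+i,b-j)\,G(a-i,b+1+j)-G(a-i,b-j)\,G(a+1+i,b+1+j).
\]
\end{theorem}

The cross-product conjecture is the assertion that $\Delta_{00}\ge0$.

\begin{proof}
Fix $\sigma,\tau>0$, and consider the two sets of pairs of labelings
\[
\mathcal U=\Omega(s,t)\times\Omega(s+\sigma,t+\tau),\qquad
\mathcal V=\Omega(s,t+\tau)\times\Omega(s+\sigma,t).
\]
We embed the first in the second and then integrate over what is left.

\medskip\noindent\emph{(1) Exchanging a component.}
To a pair $(p,q)$ in either set, associate the graph on $\widehat P$ that joins
comparable elements $u<v$ whenever
\[
\max(p_u,q_u)>\min(p_v,q_v).
\]
An edge means that $p_u>q_v$ or $q_u>p_v$. In the first case
$p_v\ge p_u>q_v\ge q_u$, and the second case is symmetric. Thus $p-q$ has the
same nonzero sign at the two ends of every edge. In particular, $y$ is
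isolated. On $\mathcal U$ we have $p_x>q_x$ and $p_z<q_z$, so there $x$ and $z$
lie in different components.

Exchange $p_v$ and $q_v$ for every $v$ in the component of $z$. Both labelings
remain order-preserving. Indeed, if $u<v$ and exactly one of $u,v$ is in that
component, then they are not joined, so both labels of $u$ are at most both
labels of $v$. The graph is unchanged, and so the operation is an involution.
It permutes coordinates piecewise and preserves the product density. It is
therefore a measure-preserving bijection from $\mathcal U$ onto
$\mathcal V\setminus\mathcal W$, where $\mathcal W$ is the set of pairs in
$\mathcal V$ for which $x$ and $z$ are connected. By
Proposition~\ref{prop:trunk}, the mass of $\mathcal W$ is
\begin{equation}\label{eq:defect}
e^{-2s-2t-\sigma-\tau}
\bigl(\Phi(s,t+\tau)\Phi(s+\sigma,t)-\Phi(s,t)\Phi(s+\sigma,t+\tau)\bigr).
\end{equation}

\medskip\noindent\emph{(2) Integrating over chambers.}
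Up to a null set, divide $\mathcal V$ into chambers according to the relative
order of the free coordinates of $p$ and $q$ and the five numbers
$-s-\sigma<-s<0<t<t+\tau$. The graph is determined by this order. Hence
$\mathcal W$ is a union of chambers, and the list of these chambers does not
depend on $s$ or $t$.

Suppose that a chamber has $K$ free coordinates in $(-s,0)$ and $L$ in $(0,t)$.
None of them belongs to $\hat0$ or $\hat1$. After translating the coordinates
below $-s$ by $s$, and those above $t$ by $-t$, we see that its mass is
\[
e^{-2s-2t}\,\frac{s^Kt^L}{K!\,L!}\,c(\sigma,\tau),
\]
where $c(\sigma,\tau)\ge0$ is independent of $s$ and $t$. The polynomial in
parentheses in~\eqref{eq:defect} thus has nonnegative coefficients in $s,t$.
Dividing it by $\sigma\tau$ and letting $\sigma,\tau\to0$ proves the first
assertion.

\medskip\noindent\emph{(3) Extracting a coefficient.}
Symmetrizing the product of the two series gives
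\[
st\,(\Phi_s\Phi_t-\Phi\,\Phi_{st})
=-\frac12\sum_{k,k',\ell,\ell'\ge0}(k-k')(\ell-\ell')\,G(k,\ell)\,G(k',\ell')\,
\frac{s^{k+k'}t^{\ell+\ell'}}{k!\,k'!\,\ell!\,\ell'!}.
\]
Take the coefficient of $s^{2a+1}t^{2b+1}$ and multiply by $(2a+1)!\,(2b+1)!$.
Grouping the terms with $|k-k'|=2i+1$ and $|\ell-\ell'|=2j+1$
gives~\eqref{eq:average}.
\end{proof}

\section{An absolute constant below two}\label{sec:constant}

To pass from~\eqref{eq:average} to its central term, we must bound the positive
parts of all the other terms. The required estimates come from convexity.

\subsection{Gap counts as mixed volumes}

The following representation is due to Kahn and Saks~\cite{KS} for one gap, and
appears in~\cite{CPP25} for two. We include the short proof.

\begin{lemma}\label{lem:lorentzian}
The array with entry $G(a,b)$ at $(a,b,n-2-a-b)$ is Lorentzian.
\end{lemma}

\begin{proof}
Let $s,t,r\ge0$ with $s+t+r=1$. Let $K(s,t)$ be the set of order-preserving
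maps $p:P\to[0,1]$ with $p_y-p_x=s$ and $p_z-p_y=t$, regarded as a subset of
$\R^{n-2}$ by forgetting $p_y$ and $p_z$. For $s,t,r>0$ we have
\[
K(s,t)=sK(1,0)+tK(0,1)+rK(0,0).
\]
The right side is contained in the left by convexity. Conversely, given
$p\in K(s,t)$, write each $p_v$ as the sum of the lengths of the parts of
$[0,p_v]$ lying in $[p_x,p_y]$, in $[p_y,p_z]$, and outside $[p_x,p_z]$.
Dividing these three functions of $v$ by $s$, $t$ and $r$ gives points of
$K(1,0)$, $K(0,1)$ and $K(0,0)$.

Splitting $K(s,t)$ by linear extensions and integrating over $p_x\in[0,r]$, we
find
\[
\operatorname{vol}K(s,t)
=\sum_{a,b}G(a,b)\frac{s^at^br^{\,n-2-a-b}}{a!\,b!\,(n-2-a-b)!}.
\]
The claim follows from homogeneity and (L1).
\end{proof}

\begin{remark}
Inequality~\eqref{eq:two} now gives~\eqref{eq:cpc} with $C=2$. No general
inequality for mixed volumes can do better, since the area
$\frac12(r+2s)(r+2t)$ of a rectangle attains the factor $2$.
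\end{remark}

\subsection{The outer terms of the average}

Let $c(a,b)$ be the entry at $(a,b,d-a-b)$ of a Lorentzian array of degree $d$
in three variables, with $c(a,b)=0$ for $a+b>d$. Fix $a,b\ge0$ such that
$a+b\le d-2$ and $c(a+1,b)\,c(a,b+1)>0$, and set
\begin{equation}\label{eq:rhoT}
\rho=\frac{c(a,b)\,c(a+1,b+1)}{c(a+1,b)\,c(a,b+1)},\qquad
T_{ij}=\frac{c(a+1+i,b-j)\,c(a-i,b+1+j)}{c(a+1,b)\,c(a,b+1)}
\end{equation}
for $0\le i\le a$ and $0\le j\le b$.

\begin{lemma}\label{lem:outer}
If $\rho>15/8$, then
\[
\sum_{i=0}^a\sum_{j=0}^b(2i+1)(2j+1)\,T_{ij}\le1.87 .
\]
\end{lemma}

\begin{proof}
The hypothesis is open and the conclusion is closed. By (L2), we may therefore
assume that all entries with $a'+b'\le d$ are positive. Rescaling the variables
and the array does not change $\rho$ or $T_{ij}$. So, writing
$g(i,j)=c(a+i,b+j)$, we may also assume that
\[
g(0,0)=g(1,0)=g(0,1)=1,\qquad g(1,1)=\rho .
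\]
Then $T_{ij}=g(1+i,-j)\,g(-i,1+j)$. Put $U=g(2,0)/\rho$ and $W=g(0,2)/\rho$.
By symmetry between the first two variables, assume $W\le U$. We show that $U$
and $W$ are small, estimate the terms with $i\le1$ directly, and then control
the remaining terms by log-concavity. Negative arguments of $g$ are used below
only when the corresponding $T_{ij}$ occurs in the sum.

\medskip\noindent\emph{(1) The size of $U$ and $W$.}
By~\eqref{eq:schur} and the arithmetic--geometric mean inequality,
\[
\rho-1\le\sqrt{(1-\rho U)(1-\rho W)}\le1-\tfrac12\rho\,(U+W).
\]
Hence $U+W\le2(2-\rho)/\rho$, and so
\begin{equation}\label{eq:UW}
U<\tfrac2{15}-W,\qquad W<\tfrac1{15}.
\end{equation}

\medskip\noindent\emph{(2) The terms with $i=0$ and $i=1$.}
Log-concavity in the second argument gives $g(1,-j)\le\rho^{-j}$ and
$g(0,1+j)\le(\rho W)^j$. Thus
\begin{equation}\label{eq:row0}
T_{0j}\le W^j .
\end{equation}
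Apply~\eqref{eq:two} once at the base point $(a+1,b-1)$ and twice at the base
point $(a-1,b+1)$. This gives
\begin{align*}
g(1,1)\,g(2,-1)&\le2\,g(2,0)\,g(1,0),\\
g(1,1)\,g(-1,2)&\le2\,g(0,2)\,g(0,1),\\
g(-1,3)\,g(0,1)&\le2\,g(0,2)\,g(-1,2).
\end{align*}
The first inequality and log-concavity imply
$g(2,-j)\le\rho U\,(2/\rho)^j$. Log-concavity in the first argument gives
$g(-1,1)\le1/\rho$. The second inequality reads $g(-1,2)\le2W$, and the third
bounds the next ratio, and hence all later ratios, by $2\rho W$. Therefore
$g(-1,1+j)\le\rho^{-1}(2\rho W)^j$ for every $j\ge0$. Multiplying, we obtain
\begin{equation}\label{eq:row1}
T_{1j}\le U\,(4W)^j .
\end{equation}

\medskip\noindent\emph{(3) The terms with $i\ge2$.}
Let $\mu=15/8$ and $S_i=\sum_{j=0}^b\mu^jT_{ij}$. Consider the polynomials
\[
p=\sum_{k,\ell}c(k,\ell)X^kY^\ell Z^{d-k-\ell},\qquad
p^+=\sum_{k}\sum_{j\ge0}c(k,b+1+j)X^kY^jZ^{d-k-b-1-j}.
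\]
Since $N(p^+)=\partial_Y^{\,b+1}N(p)$, facts (L2) and (L4) show that the
coefficients of
\[
p(X,Y,Z)\,p^+(X',\mu Y,Z)
\]
form a Lorentzian array in the four variables $X,X',Y,Z$. The coefficient of
\[
X^{a+1+i}\,X'^{\,a-i}\,Y^b\,Z^{2(d-a-b-1)}
\]
is exactly $S_i$. By (L3), the sequence $(S_i)_{0\le i\le a}$ is log-concave
with no internal zeros. We have $S_0\ge T_{00}=1$, while~\eqref{eq:UW}
and~\eqref{eq:row1} give
\[
S_1\le\frac{U}{1-\frac{15}2W}<\frac2{15}.
\]
Hence $S_i\le S_0(S_1/S_0)^i\le(2/15)^i$ for $i\ge1$. Also
$2j+1\le\frac85\mu^j$ for all $j\ge0$, so
\begin{equation}\label{eq:rows}
\sum_{j=0}^b(2j+1)\,T_{ij}\le\tfrac85\bigl(\tfrac2{15}\bigr)^i\qquad(i\ge2).
\end{equation}

\medskip\noindent\emph{(4) Summation.}
Let $\phi(w)=\sum_{j\ge0}(2j+1)w^j=(1+w)/(1-w)^2$. By
\eqref{eq:UW}--\eqref{eq:rows}, the sum in the statement is at most
\[
h(W)+\tfrac85\bigl(\phi(\tfrac2{15})-1-\tfrac25\bigr),\qquad
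h(W)=\phi(W)+3\bigl(\tfrac2{15}-W\bigr)\phi(4W).
\]
On $[0,1)$ we have $\phi'\ge3\phi\ge3$. For $0\le W\le1/15$, it follows that
\[
h'(W)=\phi'(W)-3\phi(4W)+12\bigl(\tfrac2{15}-W\bigr)\phi'(4W)
\ge3-\tfrac35\,\phi(\tfrac4{15})=3-\tfrac{171}{121}>0 .
\]
The bound is therefore largest at $W=1/15$, where it equals
\[
\frac{60}{49}+\frac{57}{121}+\frac{736}{4225}=1.8697\ldots<1.87 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:constant}
For every finite poset, all distinct elements $x,y,z$ and all $k,\ell\ge1$,
\[
F(k,\ell)\,F(k+1,\ell+1)\le\frac{15}8\,F(k+1,\ell)\,F(k,\ell+1).
\]
\end{theorem}

\begin{proof}
Put $a=k-1$ and $b=\ell-1$. We may assume that $G(a,b)\,G(a+1,b+1)>0$, so that
$a+b+2\le n-3$. By Lemma~\ref{lem:lorentzian} and~\eqref{eq:two}, the product
$G(a+1,b)\,G(a,b+1)$ is positive. Define $\rho$ and $T_{ij}$
by~\eqref{eq:rhoT}, with $c=G$ and $d=n-2$.

Divide~\eqref{eq:average} by $\binom{2a+1}a\binom{2b+1}bG(a+1,b)\,G(a,b+1)$,
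and discard the negative part of every $\Delta_{ij}$ other than $\Delta_{00}$.
The central binomial coefficients are the largest ones, so
\[
\rho\le\sum_{i=0}^a\sum_{j=0}^b(2i+1)(2j+1)\,T_{ij}.
\]
If $\rho>15/8=1.875$, this contradicts Lemma~\ref{lem:outer}.
\end{proof}

\section{Prefix ideals and total nonnegativity}\label{sec:transfer}

In Section~\ref{sec:labels}, fixing the labels of the trunk mixed together all
values of the gap counts. We now keep the gap counts fixed, and condition on
the set of elements that precede $y$.

\subsection{From the trunk to transfer matrices}

Let $Q=P\setminus\{x,y,z\}$. In this section, all ideals are ideals of $Q$. For
$w\in\{x,y,z\}$, define the ideals
\[
D_w=\{v\in Q:v<w\},\qquad E_w=\{v\in Q:v\not>w\}.
\]
Then $D_w\subseteq E_w$, and both increase along $x<y<z$. A linear extension of
$P$ amounts to a linear extension of $Q$ with three nested prefixes, the one
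preceding $w$ lying between $D_w$ and $E_w$. For an ideal $I$, set
\[
A_a(I)=\sum_{\substack{D_x\subseteq H\subseteq I\cap E_x\\|H|=|I|-a}}
e(H)\,e(I\setminus H),\qquad
B_b(I)=\sum_{\substack{I\cup D_z\subseteq J\subseteq E_z\\|J|=|I|+b}}
e(J\setminus I)\,e(Q\setminus J),
\]
where $H$ and $J$ range over ideals. Then
\begin{equation}\label{eq:factor}
G(a,b)=\sum_{D_y\subseteq I\subseteq E_y}A_a(I)\,B_b(I).
\end{equation}
Functions of ideals are taken to vanish on sets that are not ideals. Choosing
the first element of $J\setminus I$ gives
\begin{equation}\label{eq:recurrence}
B_{b+1}(I)=\sum_{v\notin I}B_b(I+v).
\end{equation}
For $I\subseteq E_z$, we also have
\begin{equation}\label{eq:support}
B_b(I)>0\quad\Longleftrightarrow\quad|D_z\setminus I|\le b\le|E_z\setminus I| .
\end{equation}

For a nonempty subposet $T$, let $\first(T,v)$ and $\last(T,v)$ be the
probabilities that a uniform linear extension of $T$ begins or ends with $v$.
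We need the following monotonicity. It comes from a two-sided form of
Fishburn's inequality~\cite{Fishburn}, for which see~\cite{CP23}.

\begin{lemma}\label{lem:ends}
Let $I\subsetneq J$ and $I'\subsetneq J'$ be ideals with $I\subseteq I'$ and
$J\subseteq J'$. Put $T=J\setminus I$ and $T'=J'\setminus I'$.
\begin{enumerate}
\item If $|T|\le|T'|$, then $\last(T',v)\le\last(T,v)$ for all $v\in J$.
\item If $|T|\ge|T'|$, then $\first(T,v)\le\first(T',v)$ for all $v\notin I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For ideals $I\subseteq J$, let $\omega(I,J)=e(J\setminus I)/|J\setminus I|!$ be
the probability that independent uniform labels respect the order of
$J\setminus I$. We claim that
\begin{equation}\label{eq:fishburn}
\omega(I_1,J_1)\,\omega(I_2,J_2)\le
\omega(I_1\cap I_2,J_1\cap J_2)\,\omega(I_1\cup I_2,J_1\cup J_2).
\end{equation}
Let $\mathcal X(I,J)$ be the set of order-preserving maps $Q\to\{0,\dots,M\}$
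that equal $0$ exactly on $I$ and equal $M$ exactly off $J$. Its size is
asymptotic to $\omega(I,J)M^{|J\setminus I|}$ as $M\to\infty$. The pointwise
minimum of members of $\mathcal X(I_1,J_1)$ and $\mathcal X(I_2,J_2)$ lies in
$\mathcal X(I_1\cup I_2,J_1\cup J_2)$, and their maximum lies in
$\mathcal X(I_1\cap I_2,J_1\cap J_2)$. Daykin's inequality~\cite{Daykin} states
that $|\mathcal X||\mathcal Y|\le|\mathcal X\wedge\mathcal Y||\mathcal
X\vee\mathcal Y|$ for subsets of a finite distributive lattice. The powers of
$M$ on the two sides agree, and~\eqref{eq:fishburn} follows.

For (1), we may assume that $v$ is a maximal element of $T'$. Then $v\in T$,
and~\eqref{eq:fishburn} applied to $(I,J)$ and $(I',J'-v)$ gives
\[
|T'|\last(T',v)=\frac{\omega(I',J'-v)}{\omega(I',J')}
\le\frac{\omega(I,J-v)}{\omega(I,J)}=|T|\last(T,v).
\]
For (2), we may assume that $v$ is a minimal element of $T$. The pairs
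$(I+v,J)$ and $(I',J')$ give $|T|\first(T,v)\le|T'|\first(T',v)$ in the same
way.
\end{proof}

\subsection{Coupling two levels}

The idea of coupling prefixes by inclusion is taken from
Virtanen~\cite{Virtanen}. We need it for two marked elements and a varying
initial ideal, and we obtain it from a monotone Markov chain, in the manner of
Holley~\cite{Holley}.

Fix ideals $D\subseteq E$. A \emph{level of size $m\ge1$} consists of
nonnegative functions $L,R$ on ideals of size $m$, and $L^-,R^-$ on ideals of
size $m-1$, such that
\[
L(J)=\sum_{v\in J}L^-(J-v),\qquad R^-(K)=\sum_{v\notin K}R(K+v).
\]
Its \emph{law} is the probability measure proportional to $L(J)R(J)$ on the
ideals $D\subseteq J\subseteq E$ of size $m$. We assume that its support
$\mathcal S$ is nonempty. Where the denominators are positive, define the
probability kernels
\[
\dn(J,v)=\frac{L^-(J-v)}{L(J)},\qquad\up(K,v)=\frac{R(K+v)}{R^-(K)} .
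\]

Given a linear extension $\pi$ of $Q$, we \emph{compress} an ideal that is not
a prefix of $\pi$ by deleting its last element and inserting its first missing
element. The result is an ideal, and repeated compression leads to the prefix
of $\pi$ of the same size. We call a level \emph{$\pi$-connected} if, whenever
$J\in\mathcal S$ compresses to $\widetilde J$, we have
$\widetilde J\in\mathcal S$ and $L^-(J\cap\widetilde J)>0$.

\begin{lemma}\label{lem:coupling}
Consider two levels of sizes $m$ and $m+1$ with the same $D$ and $E$, the
second denoted by primes. Suppose that both are $\pi$-connected for one $\pi$,
and that
\begin{enumerate}
\item[(a)] $\dn'(J',v)\le\dn(J,v)$ whenever $J\in\mathcal S$,
$J'\in\mathcal S'$ and $v\in J\subset J'$;
\item[(b)] $\up(K,v)\le\up'(K',v)$ whenever both are defined,
$K\subset K'\subseteq E$ and $v\notin K'$.
\end{enumerate}
Then their laws admit a coupling in which $J\subset J'$.
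\end{lemma}

\begin{proof}
Define a Markov chain on $\mathcal S$ as follows. From $J$, choose $v$
according to $\dn(J,\cdot)$, and stay at $J$ if $v\in D$. Otherwise put $K=J-v$
and choose $\tilde v$ according to $\up(K,\cdot)$. Move to $K+\tilde v$ if
$\tilde v\in E$, and stay at $J$ if not. For distinct
$J,\widetilde J\in\mathcal S$ with intersection $K$ of size $m-1$, the weight
$L(J)R(J)$ times the transition probability is
\[
L^-(K)\,R(J)\,R(\widetilde J)/R^-(K),
\]
which is symmetric. The law is therefore stationary. The chain is irreducible
by $\pi$-connectedness, so the law is its only stationary measure. Define the
chain on $\mathcal S'$ in the same way.

We couple one step from states $J\subset J'=J+w$. Note that $w\notin D$. By
(a), the downward choices can be coupled so that either both chains choose the
same element, or the upper chain chooses $w$. If both choose the same element
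of $D$, both stay. If the upper chain chooses $w$ and the lower one chooses an
element of $D$, then the lower chain stays at $J$, and the upper one ends at a
set containing $J'-w=J$.

In all other cases we reach intermediate ideals
$K\subset K'=K+w'\subseteq E$. By (b), the upward choices can be coupled so
that either both chains choose the same element, or the lower chain chooses
$w'$. In the first case, both add that element or both return to their
starting states. In the second, the lower chain ends at $K'$, and the upper one
ends at a set containing $K'$. Inclusion is thus preserved.

The prefixes of $\pi$ of sizes $m$ and $m+1$ form a nested pair in
$\mathcal S\times\mathcal S'$. So the coupled chain runs on a nonempty finite
set of nested pairs, and it has a stationary measure. The marginals of that
measure are stationary for the two chains, and are therefore their laws.
\end{proof}

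\subsection{Total nonnegativity of order two}

When $B_b(I)>0$, let $\nu_{b,I}$ be the law of $J$ proportional to the summand
in the definition of $B_b(I)$.

\begin{lemma}\label{lem:inner}
Let $I\subset I'=I+w\subseteq E_z$ be ideals with $B_b(I),B_b(I')>0$. Then
$\nu_{b,I}$ and $\nu_{b,I'}$ admit a coupling in which $J\subset J'$. If
$b\ge1$, then
\begin{equation}\label{eq:upmono}
\frac{B_{b-1}(I+v)}{B_b(I)}\le\frac{B_{b-1}(I'+v)}{B_b(I')}\qquad(v\notin I').
\end{equation}
\end{lemma}

\begin{proof}
For $b=0$ we have $J=I$ and $J'=I'$. For $b\ge1$, apply
Lemma~\ref{lem:coupling} with $D=D_z$ and $E=E_z$. In the lower level, let $L$
and $L^-$ be given by $e(J\setminus I)$ for $J\supseteq I$ and by zero
otherwise, and let $R$ and $R^-$ be given by $e(Q\setminus J)$. In the upper
level, replace $I$ by $I'$. Then
\[
\dn(J,v)=\last(J\setminus I,v),\qquad\up(K,v)=\first(Q\setminus K,v).
\]
Since $|J\setminus I|=|J'\setminus I'|$ and $|Q\setminus K|>|Q\setminus K'|$,
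Lemma~\ref{lem:ends} gives (a) and (b). Choose $\pi$ to have
$I\cup D_z\subseteq I'\cup D_z\subseteq E_z$ as prefixes. Each support consists
of all ideals of a given size lying between two prefixes of $\pi$, so both
levels are $\pi$-connected.

The two sides of~\eqref{eq:upmono} are the expectations of
$\first(J\setminus I,v)$ and $\first(J'\setminus I',v)$. The coupling and
Lemma~\ref{lem:ends}(2) compare them.
\end{proof}

\begin{proposition}\label{prop:tn}
For ideals $I\subseteq I'\subseteq E_z$ and $b\ge0$,
\begin{equation}\label{eq:tnB}
B_b(I)\,B_{b+1}(I')\le B_{b+1}(I)\,B_b(I').
\end{equation}
For ideals $D_x\subseteq I\subseteq I'$ and $a\ge0$,
\begin{equation}\label{eq:tnA}
A_{a+1}(I)\,A_a(I')\le A_a(I)\,A_{a+1}(I').
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the left side of~\eqref{eq:tnB} is positive.
By~\eqref{eq:support}, both $B_b$ and $B_{b+1}$ are then positive at every
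ideal between $I$ and $I'$. It thus suffices to show that $B_{b+1}/B_b$ does
not increase from $I$ to $I'=I+w$.

Sum $e(J\setminus I)\,e(Q\setminus(J+v))$ over the pairs of ideals
$I\cup D_z\subseteq J\subset J+v\subseteq E_z$ with $|J\setminus I|=b$. Grouping
the terms first by $J$ and then by $J+v$ gives
\[
B_b(I)\,\alpha(I)=B_{b+1}(I)\,\beta(I),
\]
where
\[
\alpha(I)=1-\E_{\nu_{b,I}}\sum_{v\notin E_z}\first(Q\setminus J,v),\qquad
\beta(I)=1-\E_{\nu_{b+1,I}}\sum_{v\in D_z}\last(J\setminus I,v).
\]
The sum is positive, because $b<|E_z\setminus I|$. The same holds for $I'$.
Under the couplings of Lemma~\ref{lem:inner}, an element outside $E_z$ is not
in $J'$, and an element of $D_z$ is in $J$. Lemma~\ref{lem:ends} therefore
gives $\alpha(I')\le\alpha(I)$ and $\beta(I')\ge\beta(I)$. This
proves~\eqref{eq:tnB}.

Reversing the order of $P$ and replacing ideals by their complements
interchanges $A$ and $B$, and turns~\eqref{eq:tnB} into~\eqref{eq:tnA}.
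\end{proof}

\subsection{Two families of exact cases}

\begin{theorem}\label{thm:chain}
If the elements incomparable to $y$ form a chain, then~\eqref{eq:cpc} holds
with $C=1$ for all $k,\ell\ge1$.
\end{theorem}

\begin{proof}
The Cauchy--Binet formula applied to~\eqref{eq:factor} expresses
$G(a+1,b)\,G(a,b+1)-G(a,b)\,G(a+1,b+1)$ as
\begin{equation}\label{eq:CB}
\sum_{\{I,I'\}}
\bigl(A_a(I)A_{a+1}(I')-A_{a+1}(I)A_a(I')\bigr)
\bigl(B_{b+1}(I)B_b(I')-B_b(I)B_{b+1}(I')\bigr),
\end{equation}
summed over unordered pairs of ideals between $D_y$ and $E_y$. Since
$E_y\setminus D_y$ is a chain, every such pair is nested. For $I\subset I'$,
both factors are nonnegative by Proposition~\ref{prop:tn}.
\end{proof}

In a poset of width two, the hypothesis holds for every $y$. In
Theorem~\ref{thm:chain}, however, the parts of $P$ below and above $y$ are
arbitrary. The next result places no restriction on the elements incomparable
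to $y$.

\begin{theorem}\label{thm:cut}
If $x$ or $z$ is comparable to every element of $P$, then~\eqref{eq:cpc} holds
with $C=1$ for all $k,\ell\ge1$.
\end{theorem}

\begin{proof}
By order duality, we may assume that $x$ is comparable to every element.
Deleting the elements below $x$ divides $G$ by a constant, so we take $x$ to be
the least element. Then~\eqref{eq:factor} becomes
\[
G(a,b)=\sum_{\substack{D_y\subseteq I\subseteq E_y\\|I|=a}}e(I)\,B_b(I).
\]
Assume that $G(a,b)\,G(a+1,b+1)>0$, so that $a+b+2\le|E_z|$.
By~\eqref{eq:support}, an ideal $I\subseteq E_y$ of size $a$ or $a+1$ with
$B_b(I)>0$ also has $B_{b+1}(I)>0$. In particular, $G(a,b+1)>0$. For
$m\in\{a,a+1\}$, let $\lambda_m$ be the law proportional to $e(I)B_{b+1}(I)$ on
the ideals $D_y\subseteq I\subseteq E_y$ of size $m$. Then
\begin{equation}\label{eq:ratio}
\frac{G(m,b)}{G(m,b+1)}=\E_{\lambda_m}\frac{B_b(I)}{B_{b+1}(I)} .
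\end{equation}

We claim that $\lambda_a$ and $\lambda_{a+1}$ admit a coupling in which
$I\subset I'$. This is clear for $a=0$. For $a\ge1$, apply
Lemma~\ref{lem:coupling} with $D=D_y$ and $E=E_y$, taking in both levels
\[
L=L^-=e,\qquad R=B_{b+1},\qquad R^-=B_{b+2}.
\]
These are levels by~\eqref{eq:recurrence}. Since $\dn(I,v)=\last(I,v)$,
condition (a) is Lemma~\ref{lem:ends}(1). Condition (b) is~\eqref{eq:upmono}.
Choose $\pi$ to have $D_y\subseteq D_z\cap E_y\subseteq E_y$ as prefixes.
By~\eqref{eq:support}, each support consists of the ideals of the given size
between $D_y$ and $E_y$ with $|D_z\setminus I|\le b+1$. Compression keeps an
ideal between $D_y$ and $E_y$. If it deletes an element of $D_z$, then the
element it inserts comes earlier in $\pi$ and so also lies in $D_z$. Both
levels are therefore $\pi$-connected, which proves the claim.

By~\eqref{eq:tnB}, the ratio $B_b/B_{b+1}$ at $I$ is at most its value at $I'$.
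Hence~\eqref{eq:ratio} gives
\[
\frac{G(a,b)}{G(a,b+1)}\le\frac{G(a+1,b)}{G(a+1,b+1)},
\]
which is the required inequality.
\end{proof}

\section{The remaining case of the conjecture}\label{sec:scope}

Let $C^*$ be the least constant for which~\eqref{eq:cpc} holds for all finite
posets. Equality with $C=1$ occurs when $y$ is comparable to every element,
since the sum~\eqref{eq:factor} then has a single term. Together with
Theorem~\ref{thm:constant}, this gives
\[
1\le C^*\le\frac{15}8 .
\]
The cross-product conjecture, which asserts that $C^*=1$, remains open. We have
not tried to optimize the constant in Lemma~\ref{lem:outer}.

Each of the two methods shows what is still missing. The trunk integral gives
the exact constant, but only for the average~\eqref{eq:average}, in which a
negative central term could in principle be offset by the outer ones. The
transfer matrices control every nested pair in~\eqref{eq:CB}, but say nothing
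about the sign of a term indexed by two incomparable ideals. By
Theorems~\ref{thm:chain} and~\ref{thm:cut}, a counterexample would need an
element incomparable to $x$, an element incomparable to $z$, and two elements
incomparable to $y$ and to each other.

\end{document}
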